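# Exact Chern numbers and the Cantor structure of the chiral anomaly in Weyl butterflies

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large magnetic flux, the chiral anomaly of a lattice Weyl semimetal breaks into linear regimes whose slopes are differences of Chern numbers. These slopes have been obtained numerically at a few fluxes. Here we determine them exactly for the model in which the effect was found. They obey a Diophantine equation with a parity selection rule, which forbids flat regimes. At every rational flux $p/q$, the Chern number at half filling changes by exactly $q$ between the center and the edge of the Brillouin zone. This forces at least $q$ pairs of isolated band touchings of unit chirality, and proves the topological content of a conjecture by Roy *et al.* We also show that the anomaly is a fractal. With the Fermi level at the zero-field nodes, it is linear outside a Cantor set of fluxes, and arbitrarily steep regimes accumulate at every point of that set. For almost every Fermi energy the set has measure zero.

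***Introduction –*** Parallel electric and magnetic fields transfer charge between Weyl nodes of opposite chirality [1]. On a lattice the transfer rate is periodic in the flux per plaquette. Its weak-field linearity must therefore fail as the spectrum develops Hofstadter structure [2].

Roy, Kolodrubetz, Moore and Grushin (RKMG) [3] studied this regime and named the spectrum the Weyl butterfly. They related the slope of the anomaly to the Chern numbers of the planes $k_z=0$ and $\pi$, and found the slopes 1, 2, 3 and 5 numerically. From these data they inferred a fractal of linear regimes. They also conjectured that $q$ pairs of Weyl nodes occur at every flux $p/q$. Their relation holds where both planes are gapped. It does not say where that happens, or what the Chern numbers are.

Each plane of their model is a Wilson–Dirac operator. For the plane $k_z=0$, Kurokawa and Fujiwara [4] derived the secular equation and discussed the index at weak flux. Abdulla *et al.* [5] located the nodes analytically for a field perpendicular to the node separation, a geometry in which the spectrum is particle-hole symmetric. Ji *et al.* [6] found subbands at flux $1/q$ whose Chern numbers lie outside the usual window [7]. Open gaps [8] and spectral dimensions [9] have recently been studied rigorously for the one-orbital extended Harper model, at fixed flux. The anomaly poses a different problem, since the energy is fixed and the flux varies.

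In this work we obtain the slopes in closed form, prove that nodes exist at all rational fluxes, and establish the fractal structure. All results are analytic. Technical steps are given in the Supplementary material.

***Weyl semimetal as a chain –*** Setting the hopping and the lattice constant to one, we consider

$$H=-\lambda\sin k_x\,\sigma^x-\sin k_y\,\sigma^y+(m-\lambda\cos k_x-\cos k_y)\,\sigma^z,\qquad m=M-\cos k_z. \tag{1}$$

The model of RKMG has $\lambda=1$ and $M=2$, which we assume unless stated otherwise. The planes $k_z=0$ and $\pi$ then have $m=1$ and $3$. Values $0<\lambda<1$ serve only as a deformation.

Let $\alpha=\Phi/\Phi_0$ be the flux along $z$, and put $\theta_n=k_y+2\pi\alpha n$ and $w_n=m-\cos\theta_n$. Let $a_n,b_n$ be the amplitudes with $\sigma^y=\pm1$ at $x=n$. In the Landau gauge, the eigenvalue problem is a nearest-neighbor chain:

$$\begin{aligned}\varepsilon a_n&=-\sin\theta_n\,a_n+w_nb_n-\lambda b_{n-1},\\ \varepsilon b_n&=\sin\theta_n\,b_n+w_na_n-\lambda a_{n+1}.\end{aligned} \tag{2}$$

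For $\alpha=p/q$ in lowest terms, we impose $\psi_{n+q}=e^{iX}\psi_n$ and set $Y=qk_y$. The magnetic Brillouin zone consists of $q$ copies of the $(X,Y)$ torus. The secular equation is (Sec. A)

$$\det(\varepsilon-H)=P(\varepsilon)+(-\lambda)^q2^{2-q}F,\qquad F=[T_q(m/\lambda)-\cos X]\,[T_q(m)-\cos Y]. \tag{3}$$

Here $T_q$ is the Chebyshev polynomial, and $P$ is monic of degree $2q$ and independent of $X$ and $Y$. This Chambers relation [10] reduces to that of Ref. [4] at $m=\lambda=1$.

Equation (3) controls the $2q$ bands $\varepsilon_r$. When $F$ is in the interior of its range, all roots are simple, because a multiple root would produce nonreal roots under a small change of $F$. Hence $P'(\varepsilon_r)$ has sign $(-1)^r$, and

$$\operatorname{sgn}\,(d\varepsilon_r/dF)=-(-1)^{q-r}. \tag{4}$$

Each energy determines $F$, so bands cannot overlap. We call the gap above band $r$, with $0<r<2q$, *even* if $q-r$ is even. By Eq. (4), both edges of an even gap are attained only where $F$ is minimal. The half-filling gap $r=q$ is always even.

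***Chern numbers via charge pumping –*** Let $\rho_{k_z}$ be the number of states per site below the Fermi energy $\varepsilon_F$ in a given plane. In a gap, at rational or irrational flux, $\rho_{k_z}$ equals an integer plus $\mathcal C_{k_z}\alpha$, where $\mathcal C_{k_z}$ is the Chern number [11]. This fixes our sign convention.

Since $\|H-m\sigma^z\|\le2$, every plane with $m>2$ is gapped for $|\varepsilon|<m-2$, with $\rho=1$ and $\mathcal C=0$. The nontrivial plane is $k_z=0$. We label its gaps by integers $(t,s)$ through

$$1-\rho_0=t\alpha+s,\qquad t=-\mathcal C_0 .$$

Our first result is the following. *At $k_z=0$ and any flux $p/q$, every even gap is open. Its label is the unique solution of*

$$tp+sq=q-r,\qquad -q<t\le q,\qquad t,s\ \text{not both even}. \tag{5}$$

To prove this, note that at $m=1$ the minimum $F=0$ is attained at $k_y=0$, where $w_0=0$. The chain then breaks into identical open segments

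$$b_0,\ a_1,\ b_1,\ \dots,\ b_{q-1},\ a_q. \tag{6}$$

An open chain with nonzero hoppings has a simple spectrum. Every even gap is therefore open for all $0<\lambda\le1$. As in Ref. [7], we may then evaluate its Chern number at small $\lambda$.

The integer $t$ is the charge pumped to the right through a fixed bond as $k_y$ increases by $2\pi$ [12]. The sign follows because raising $k_y$ by $2\pi\alpha$ shifts the chain one site to the left.

At $\lambda=0$, site $n$ has energies $\pm2\sin(\theta_n/2)$, and even gaps close only at the $q$ values $k_y\in2\pi\mathbb Z/q$. Write $r=q+2l$ with $|l|<q/2$, and define $j$ by

$$jp\equiv l\pmod q,\qquad 0\le j<q .$$

At $k_y=0$, gap $r$ closes through a crossing of the two levels $2\sin(\pi l/q\pm k_y/2)$. Within the segment (6), the rising level sits at site $j$ and the falling level at site $q-j$. This includes $l=0$, where the two states are $b_0$ and $a_q$.

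A small $\lambda$ turns the crossing into an avoided one. Different segments are decoupled at $k_y=0$, so the particle passes from site $j$ to site $q-j$ of the *same* segment (Sec. B). Over the $q$ crossings, the broken bond takes each of its $q$ possible positions once. A fixed bond is thus traversed $|q-2j|$ times, and

$$t=q-2j,\qquad s=2\,\frac{jp-l}{q}-p. \tag{7}$$

In particular $(t,s)\equiv(q,p)\pmod 2$, so the two integers are not both even. The only other solution with $-q<t\le q$ differs by $\pm(q,-p)$ and has both entries even. This proves Eq. (5).

***Weyl nodes at every rational flux –*** At half filling $l=j=0$, and Eq. (7) gives

$$\mathcal C_{\pi}-\mathcal C_{0}=q\qquad\text{for every }p/q. \tag{8}$$

Bands $q$ and $q+1$ must therefore touch at some $m\in(1,2]$. For $m>1$, $F$ is minimal only at $X=Y=0$. The touchings are confined to the $q$ lines $X=0$, $k_y\in2\pi\mathbb Z/q$, which are equivalent under translation.

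Section C shows that the touchings are finite in number, twofold, and conical in $(k_x,k_y)$, and that each has chiral charge $0$ or $\pm1$. By Eq. (8), every line carries one net unit of charge in $0<k_z\le\pi/2$. The opposite charge sits at $-k_z$.

*At every rational flux, the two central bands thus meet in at least $q$ pairs of Weyl nodes.* By a Weyl node we mean an isolated twofold touching of unit chiral charge. In this sense the conjecture of RKMG holds, and the nodes can always be found at half filling. Along $k_z$ we prove that the splitting vanishes to odd order. We do not prove that this order is always one.

The argument uses only the interval $1\le m\le2$ and its immediate neighborhood, so the nodes exist for all $1<M\le2$. They do not exist throughout the zero-field Weyl phase $1<M<3$. At flux $1/2$, the eigenvalues at $X=Y=0$ are $\pm m\pm\sqrt2$. By Eq. (3), those at $X=Y=\pi$ are $\pm m$ and $\pm\sqrt{m^2+4}$. For $M>1+\sqrt2$, no two bands touch at any energy.

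***Chiral anomaly at arbitrary flux –*** We come to the anomaly itself. An electric field along $z$ gives $\dot k_z=-E$ and rigidly shifts the total occupation of the planes. Following RKMG, let $\mathcal N_5$ be the charge per site in $0<k_z<\pi$ minus that in $\pi<k_z<2\pi$. For $|\varepsilon_F|<1$, its initial rate of change is

$$\mathcal A(\alpha)\equiv\frac{\pi}{E}\,\dot{\mathcal N}_5=\rho_\pi-\rho_0=1-\rho_0. \tag{9}$$

This holds at every flux, whether or not the plane $k_z=0$ is gapped. When it is gapped, $\mathcal A=t\alpha+s$ with $t=\mathcal C_\pi-\mathcal C_0$, which is the relation of RKMG.

Let $\mathcal S$ be the set of fluxes near which $\mathcal A$ is not linear. The intervals of its complement are the *linear regimes*. Our main result consists of four statements, for Fermi energies in $(-1,1)$.

1. *For every $\varepsilon_F$, $\mathcal A$ is continuous, and $\mathcal S$ is closed, nonempty and nowhere dense. In each regime $\mathcal A=t\alpha+s$ with integers $t,s$ that are not both even. No regime is flat.*
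2. *For every $p/q$ there is an open interval of $\varepsilon_F$ for which $\mathcal A=q\alpha-p$ near $\alpha=p/q$.*
3. *For $\varepsilon_F=0$, and for all but countably many other $\varepsilon_F$, $\mathcal S$ modulo 1 is a Cantor set. Every neighborhood of each of its points contains regimes with arbitrarily large $|t|$.*
4. *For almost every $\varepsilon_F$, $\mathcal S$ has Lebesgue measure zero.*

Section E proves continuity and statement 4. It also shows that the fluxes at which $\varepsilon_F$ lies in a gap form a dense open set. Hence $\mathcal S$ is nowhere dense, and every regime has an integer label.

To complete statement 1, choose a gapped rational flux in a given regime. The gap has $0<r<2q$, because a site with $\theta_n=\pi$ has on-site energies $\pm2$, so there is spectrum on both sides of $\varepsilon_F$. If $t$ and $s$ were both even, the gap would be even and would violate Eq. (5). Since $|\mathcal A|<1$ there, $t=0$ would force $s=0$, so no regime is flat. Finally, $\mathcal A$ is periodic and cannot be a single line of nonzero slope, so $\mathcal S$ is nonempty.

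Every regime contains gapped rational fluxes with $tp+sq$ even, since each parity class of fractions is dense. Equation (5) thus gives the slope of every regime from the filling at one such flux.

For statement 2, both edges of the half-filling gap at $k_z=0$ are zero when $\lambda=0$. The hopping along $x$ has norm $\lambda$. At $\lambda=1$ this open gap therefore lies in $(-1,1)$, and its label is $(q,-p)$. This accounts for the slopes $q$ found by RKMG. At a fixed Fermi energy, however, the slope at $p/q$ need not be $q$. Section D shows that for $\varepsilon_F=0$,

$$\mathcal A=\alpha\qquad\text{for}\quad|\alpha|<\frac1\pi\arctan\frac34\approx0.205 . \tag{10}$$

For statement 3, suppose that $\varepsilon_F$ is not a band edge at any rational flux. This excludes only countably many energies, and Sec. D shows that it does not exclude $\varepsilon_F=0$.

Consider a bounded open interval of fluxes on which the slopes are bounded. Since $|\mathcal A|\le1$, only finitely many labels occur. By density and continuity, the graph of $\mathcal A$ lies on finitely many lines with integer coefficients. Then $q\mathcal A(p/q)$ is an integer at every rational flux in the interval, so no band is partially filled there. As $\varepsilon_F$ is not an edge either, it lies in a gap. Thus $\mathcal A$ is linear near every rational flux in the interval.

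A continuous graph can pass from one line to another only where they intersect, and such intersections occur at rational flux. So $\mathcal A$ is linear on the whole interval. It follows that slopes are unbounded near each point of $\mathcal S$. An isolated point of $\mathcal S$ would have only two neighboring slopes, so there are none. A nonempty compact nowhere dense set of fluxes without isolated points is a Cantor set, which proves statement 3.

***Conclusion –*** A vanishing bond in the plane $k_z=0$ keeps half of the gaps of the Weyl butterfly open and fixes their Chern numbers. The resulting rule, Eq. (5), determines the slopes of the chiral anomaly and forces Weyl nodes at every rational flux. The linear regimes are dense, and they accumulate on a Cantor set with unbounded slopes. The selection rule could be tested with the time-of-flight protocol of RKMG.

The selection rule relies on $M=2$. We have not determined whether additional pairs of nodes with canceling charges occur, whether the nodes always disperse linearly along $k_z$, or whether $\mathcal S$ has measure zero at the particular energy $\varepsilon_F=0$.

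## Supplementary material

### A. The secular equation

The chain (2) has three symmetries:

- Complex conjugation sends $X\to-X$.
- The inversion $a_n\leftrightarrow b_{-n}$ sends $(X,k_y)\to(-X,-k_y)$.
- Translations shift $k_y$ by multiples of $2\pi/q$.

The factors $e^{\pm ik_y}$ multiply matrices of rank $q$, so the determinant is a trigonometric polynomial of degree at most $q$ in $k_y$. For a ring with real hoppings $h_i$ and twist $X$, the twist enters only through the term $-2\cos X\prod_ih_i$. Together with the symmetries, this makes the determinant a combination of $1$, $\cos X$, $\cos Y$ and $\cos X\cos Y$. For the ring (2),

$$\prod_ih_i=(-\lambda)^q\prod_nw_n=(-\lambda)^q2^{1-q}[T_q(m)-\cos Y].$$

Now use the basis that diagonalizes $\sigma^x$ and translation along $x$. This is the duality discussed in Ref. [13]. It gives a ring with twist $Y$ and alternating hoppings $-1$ and $m-\lambda\cos(X/q+2\pi\alpha n)$. Their product is

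$$(-\lambda)^q2^{1-q}[T_q(m/\lambda)-\cos X].$$

The two products fix all three nonconstant coefficients and yield Eq. (3).

### B. Charge pumped at a crossing

Fix $p/q$ and an even gap at $m=1$. Remove narrow strips around $k_y\in2\pi\mathbb Z/q$. Outside them, the gap stays open as $\lambda\to0$ and the occupied projector becomes independent of $X$. The Berry flux there tends to zero. Inside the strips, the same holds for the lowest $r-1$ bands.

It remains to treat the isolated doublet near $k_y=0$. Project the rising and falling states of $\lambda=k_y=0$ onto the exact doublet, and orthonormalize them symmetrically. This gives a smooth effective Hamiltonian

$$h_0+\begin{pmatrix}h_z&\Delta\\ \bar\Delta&-h_z\end{pmatrix},\qquad \partial_{k_y}h_z=\cos(\pi l/q)+O(\lambda,k_y)>0 .$$

Inversion combined with complex conjugation exchanges the two states and sends $k_y\to-k_y$ at fixed $X$. So $h_z$ is odd in $k_y$ and vanishes exactly on $k_y=0$. As $\lambda\to0$, the Berry flux of the strip is therefore $2\pi$ times the winding number of $\Delta(X,0)$, up to a fixed orientation.

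At $k_y=0$ the spectrum is simple, so $\Delta\ne0$. Place the twist on the bond through which the pumped charge is measured. Because the ring is broken, the twist can be removed by rephasing all amplitudes of the segment on one side of that bond.

Thus $\Delta(X,0)$ is independent of $X$ if the bond does not separate sites $j$ and $q-j$ within the segment. If it does, $\Delta\propto e^{\pm iX}$, with the sign set by the order of the two sites. This is exactly the dependence of a direct hopping between those sites, which carries one particle from the rising to the falling level. The total pumped charge is an integer independent of $\lambda$, so the limit gives Eq. (7) exactly.

### C. Charge of the band touchings

At $X=Y=0$, the discriminant of $\det(\varepsilon-H)$ is a polynomial in $m$. It is nonzero at $m=1$, so degeneracies occur at only finitely many $m$.

For $m>1$ no hopping vanishes, and a solution of Eq. (2) is determined by $(a_0,b_0)$. A degeneracy is therefore exactly twofold. Inversion swaps $a_0$ and $b_0$, so the two states have opposite parity. Call their analytic energy branches $e_\pm(m)$.

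Near a touching of the central bands, Eq. (3) becomes

$$R\,(\varepsilon-e_+)(\varepsilon-e_-)+(-1)^q2^{1-q}[T_q(m)-1](X^2+Y^2)+\dots=0 .$$

Here $R$ is the product of $\varepsilon-\varepsilon_r$ over the other levels. Exactly $q-1$ of them lie above the touching, so $R$ has sign $(-1)^{q-1}$. To leading order,

$$(\varepsilon-e_+)(\varepsilon-e_-)=v^2(X^2+Y^2),\qquad v^2=\frac{2^{1-q}[T_q(m)-1]}{|R|}>0 .$$

By parity, terms linear in $(X,Y)$ occur only in the off-diagonal element of the two-band Hamiltonian. That element has modulus $v\sqrt{X^2+Y^2}$ to leading order, so it winds once around the axis. The touching has charge $\pm1$ if $e_+-e_-$ changes sign, that is, if it vanishes to odd order. Otherwise its charge is zero.

### D. Zero energy is never a band edge

From here on $m=\lambda=1$. We first exclude zero modes at weak flux. Bounds for general gauge fields are given in Ref. [14]. For a uniform field we use an increasing quadratic form, a standard test for hyperbolicity.

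The chain is real, so real amplitudes suffice. With $\vartheta_n=\theta_n-\pi\alpha$, define

$$Q_n=\cos\vartheta_n\,(b_{n-1}^2-a_n^2)+2\sin\vartheta_n\,a_nb_{n-1}.$$

Drop the index on quantities at site $n$. At $\varepsilon=0$, Eq. (2) reads $a_{n+1}=wa+b\sin\theta$ and $b_{n-1}=wb-a\sin\theta$. Substituting, and using $\sin^2\theta=2w-w^2$, we find

$$Q_{n+1}-Q_n=\cos(\pi\alpha)(1+w)(a^2+b^2)+\sin(\pi\alpha)\,[u(a^2-b^2)+2u'ab],$$

where $u=(2w^2-1)\sin\theta$ and $u'=2w(1+w-w^2)$. These satisfy $u^2+u'^2=2w+3w^2$. For $0\le w\le2$,

$$16(1+w)^2-9(2w+3w^2)=(2-w)(8+11w)\ge0 .$$

Therefore

$$Q_{n+1}-Q_n\ge\left(\cos\pi\alpha-\tfrac43|\sin\pi\alpha|\right)(1+w)(a^2+b^2).$$

For any square-summable $\psi$, the left side sums to zero. The substitutions then carry a total error of order $\|\psi\|\,\|H\psi\|$. Hence $\|H\psi\|\ge c\|\psi\|$ with $c>0$, uniformly in $k_y$, whenever the prefactor is positive. The gap at $\alpha=0$ has label $(1,0)$ by Eq. (5), which proves Eq. (10).

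Now let $D(p/q)$ be $\det H$ at $X=Y=0$. By Eq. (3), zero is a band edge exactly when $D=0$ or $D+(-1)^q2^{4-q}=0$.

At flux $1/q$ with $q\ge5$ neither holds, because $\tan(\pi/5)<3/4$ and zero lies in a gap. For $q\le4$, the determinant of the segment (6) gives:

| $q$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $D(1/q)$ | $-1$ | $1$ | $-1/4$ | $-3$ |
| $D(1/q)+(-1)^q2^{4-q}$ | $-9$ | $5$ | $-9/4$ | $-2$ |

So zero is not a band edge at any flux $1/q$.

To reach general $p$, observe that reversing all the sines in Eq. (2) turns $H$ into $-H$, up to the transformation $b_n\to-b_n$. The dimension is even, so $D$ is even in the sines. It is therefore a Laurent polynomial in $\omega=e^{2\pi ip/q}$ with rational coefficients independent of $p$.

All primitive $q$th roots of unity are Galois conjugate. If $D(p/q)$ took either of the two rational edge values, so would $D(1/q)$. Zero is thus not a band edge at any rational flux.

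### E. Density and measure of the linear regimes

*Continuity.* The moments of the density of states are continuous in $\alpha$. For almost every $k_y$ no hopping vanishes, so eigenvalues of the infinite chain have multiplicity at most two and carry no weight per site. The density of states therefore has no atoms, and $\rho_0$ is continuous in $\alpha$.

We also use the standard estimate that the spectrum moves by at most $C|\delta|^{1/2}$ when the flux changes by $\delta$ [16]. Its proof applies to Eq. (2). Smoothly localizing an approximate eigenvector to $L$ sites costs $O(1/L)$. Changing the flux on those sites, with a compensating shift of $k_y$, costs $O(L|\delta|)$. One then takes $L\sim|\delta|^{-1/2}$.

*Density.* Fix $|\varepsilon_F|<1$. We first show that the rational fluxes at which $\varepsilon_F$ is not a band edge are dense. Band edges are algebraic numbers, so we may assume that $\varepsilon_F$ is algebraic.

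For all but finitely many primes $q$, the $q$th cyclotomic polynomial is irreducible over $\mathbb Q(\varepsilon_F,i)$. As in Sec. D, an edge at flux $p/q$ would then imply an edge at $1/q$. This is impossible for large $q$, because the zero-flux bands

$$\varepsilon^2=1+2(1-\cos k_x)(1-\cos k_y)$$

avoid $(-1,1)$ and the spectrum is continuous in the flux. Fractions with large prime denominators are dense, as required.

At such a flux, $\varepsilon_F$ lies either in a gap or strictly inside a band. In the second case we use the Bohr–Sommerfeld rule for magnetic Bloch bands [15], in the following form. Suppose that the Fermi curve at flux $p/q$ is a single contractible loop, on which the band is nondegenerate and has nonzero gradient. Let it enclose a fraction $\nu$ of the $(X,Y)$ torus. Then there is a constant $\gamma$ such that, as $\delta\to0^+$, $\varepsilon_F$ can be in the spectrum at flux $p/q+\delta$ only if

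$$\frac{\nu}{q^2\delta}=n+\gamma+o(1),\qquad n\in\mathbb Z .$$

The hypotheses hold by Eqs. (3) and (4). The Fermi curve is $(1-\cos X)(1-\cos Y)=F$ with $0<F<4$, a smooth loop around $(\pi,\pi)$. There are arbitrarily small $\delta$ for which $\nu/(q^2\delta)-\gamma$ is a half-integer, and for these $\varepsilon_F$ lies in a gap. The gapped fluxes are therefore dense. They form an open set by continuity of the spectrum.

*Measure.* At flux $p/q$, set $k_y=\pi/q$ and place the twist on the bond $w_0=1-\cos(\pi/q)$. Changing $X$ from $0$ to $\pi$ takes $F$ from $0$ to $4$, so every eigenvalue crosses its entire band. The Hamiltonian changes by a matrix of trace norm $4w_0$. The summed displacement of ordered eigenvalues is bounded by this norm, so

$$\text{total bandwidth}\le4\left(1-\cos\frac\pi q\right)\le\frac{2\pi^2}{q^2}.$$

The same scaling is known at the bicritical point of the extended Harper model [9, 17].

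We now follow Last [18]. The spectrum at flux $\alpha$ is covered by the $2q$ bands at $p/q$, each enlarged by $C|\alpha-p/q|^{1/2}$ on both sides. Its measure is at most

$$\frac{2\pi^2}{q^2}+4Cq\,|\alpha-p/q|^{1/2}.$$

Almost every $\alpha$ has rational approximants with $q^2|\alpha-p/q|\to0$, so its spectrum has measure zero. By Fubini's theorem, the closed set of pairs $(\alpha,\varepsilon)$ in the butterfly has zero area. For almost every $\varepsilon_F$, its section at that energy has zero length. This section contains $\mathcal S$, which proves statement 4.
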